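\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\sss}{\mathcal{S}}
\newcommand{\CC}[1]{\mathbb{C}^{#1}}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Sphericity via the Desargues property]{Sphericity via the Desargues property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kossovskiy proved that a real-analytic Levi-nondegenerate hypersurface in $\CC{2}$ is spherical exactly when its Segre\,(-Webster) varieties obey the Desargues Theorem. We give a short proof which uses no normal form and no curvature. The Desargues property yields a family of homotheties, and their derivative with respect to the ratio, taken at ratio zero, is a coordinate system in which the Segre-Webster varieties are straight.
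\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M\subset\CC{2}$ be a real-analytic Levi-nondegenerate hypersurface and let $p\in M$. The germ $(M,p)$ is called {\em spherical} if it is biholomorphic to a germ of the sphere $S^3$. The classical tests for sphericity, due to Cartan \cite{cartan} and to Chern and Moser \cite{chern}, require the computation of a curvature or of a normal form. Kossovskiy \cite{kos} found a test that involves only incidences among the Segre-Webster varieties of $M$: these curves have to satisfy the {\em Desargues Theorem}. His proof first constructs parabolic symmetries of the family of curves. It then excludes such symmetries in the non-spherical case, using the Chern-Moser normal form, a version of Moser's homological lemma, and a weight-by-weight computation.

\smallskip

The goal of this paper is a direct proof of Kossovskiy's theorem. We write down the coordinates in which $M$ becomes a quadric. Apart from the basic properties of Segre-Webster varieties, our tools are the implicit function theorem and the identity theorem.

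\smallskip

Recall the Desargues Theorem in $\CP{2}$. Let $O,A,A',B,B',C,C'$ be distinct points such that $AA',BB',CC'$ are three distinct lines through $O$. Then the points
\begin{equation}\label{PQR}
P=AB\cap A'B',\qquad Q=AC\cap A'C',\qquad R=BC\cap B'C'
\end{equation}
are collinear. The statement makes sense for the following families of curves.

\begin{definition}
A {\em transverse family} $\sss$ at the origin $O\in\CC{2}$ consists of curves
$$L_c=\{(z,w)\in U:\ w=h(z,c)\},\qquad c\in V.$$
Here $U,V$ are small neighborhoods of $0$ in $\CC{2}$, the function $h$ is holomorphic with $h(0,0)=0$, and the map
\begin{equation}\label{jet}
c\mapsto\bigl(h_z(0,c),\,h(0,c)\bigr)
\end{equation}
has non-zero Jacobian at $0$. The curves $L_c$ are called {\em $\sss$-lines}.
\end{definition}

This is the coordinate form of the definition in \cite{kos}: an $\sss$-line is determined by a point and a slope. The Segre-Webster varieties of $M$ near $p$ form a transverse family. We always take $U,V$ so small that two distinct points lie on at most one $\sss$-line. (Both facts are recalled in Section 2.) Joins and intersections are then unique whenever they exist.

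\begin{definition}
Seven distinct points $O,A,A',B,B',C,C'$ of $U$, where $O$ need not be the origin, form an {\em admissible configuration with center $O$} if the triples $(O,A,A')$, $(O,B,B')$, $(O,C,C')$ lie on three distinct $\sss$-lines, the $\sss$-lines and the points in \eqref{PQR} exist, and any two of $P,Q,R$ lie on an $\sss$-line. The configuration has the {\em Desargues property} if one $\sss$-line contains $P,Q,R$.\footnote{The formulas for $P,Q,R$ are misprinted in the corresponding definition in the arXiv version of \cite{kos}. The proofs there use \eqref{PQR}.}
\end{definition}

A biholomorphism onto a piece of the sphere turns the Segre-Webster varieties, in a small neighborhood, into the traces of straight lines. Hence, by the classical Desargues Theorem,

\smallskip

{\em for a spherical germ, every admissible configuration has the Desargues property.}

\smallskip

\noindent The substance of the following theorem is the converse.

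\begin{theorem}[Kossovskiy \cite{kos}]\label{main}
For a point $p$ of a real-analytic Levi-nondegenerate hypersurface $M\subset\CC{2}$, the following are equivalent:

\smallskip

\noindent {\rm (i)} the germ $(M,p)$ is spherical;

\smallskip

\noindent {\rm (ii)} near $p$, every admissible configuration for the Segre-Webster family has the Desargues property;

\smallskip

\noindent {\rm (iii)} near $p$, every such configuration with center $p$ has the Desargues property.
\end{theorem}

As in \cite{kos}, we treat one $\sss$-line as the line at infinity. There this line passes through the center $O$, so that the resulting symmetries are tangent to the identity. We take it {\em away from $O$}. The resulting maps $\varphi_t$ are then homotheties, and they collapse to the point $O$ at $t=0$. A curve of the family looks straight at an infinitesimal scale, and so
$$\Phi=\frac{\partial\varphi_t}{\partial t}\Big|_{t=0}$$
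maps $\sss$-lines into straight lines. This observation replaces the whole normal form argument of \cite{kos}.

\begin{remark}
Several ingredients have a history. The construction of homotheties from the Desargues axiom is classical, see \cite[Chapter II]{artin}, and its use for Segre-Webster families comes from \cite{kos}. Differentiating homotheties at ratio zero in order to obtain linear coordinates is the ``vertical lift'' that Grabowski and Rotkiewicz \cite[Section 2]{gr} use for vector bundles. The affine plane in which $\Phi$ takes values is the tangent plane of the theory of smooth planes, see \cite[Section 8]{mckay}. The rescaling in Section 3 is the usual one, with the weights of \cite{chern}, and Lemma \ref{proj} is classical.

In real geometry, Busemann \cite[Section 13]{busemann} straightened the geodesics of a Desarguesian plane by means of harmonic nets; see the survey \cite{troyanov}. Arnold \cite[\S 6]{arnold} studied the infinitesimal failure of the Desargues Theorem for second order ODEs. We do not use their results.
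\end{remark}

Section 2 collects the facts on Segre-Webster varieties that we need. In Section 3 we construct the homotheties and straighten a transverse family with the Desargues property. In Section 4 we check that a hypersurface with straight Segre-Webster varieties is spherical, which completes the proof.

\section{Background material: Segre-Webster families}

The following facts are standard, see \cite{webster,ber}. Let $p=0$, and let $\phi(Z,\bar Z)$, $Z=(z,w)$, be a real-analytic defining function of $M$. The {\em Segre-Webster variety} (or Segre variety) of a point $\zeta$ near $0$ is
$$Q_\zeta=\{Z\in U:\ \phi(Z,\bar\zeta)=0\}.$$
Since $\phi(Z,\bar Z)$ is real, we have
\begin{equation}\label{sym}
Z\in Q_\zeta\ \Leftrightarrow\ \zeta\in Q_Z,\qquad\qquad Z\in M\ \Leftrightarrow\ Z\in Q_Z.
\end{equation}
Two defining functions differ by a non-vanishing factor. Therefore a local biholomorphism carries the Segre-Webster varieties of $M$ to those of its image. For the sphere, these varieties are straight lines.

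Suppose that $Q_0$ is tangent to $\{w=0\}$, which can be achieved by a linear change of coordinates. Then $Q_\zeta$ is a graph $w=h(z,c)$, where $c=\bar\zeta$ and $h$ is holomorphic. At the origin $h_{c_1}=0$ and $h_{c_2}\neq0$, while $h_{zc_1}$ is a non-zero multiple of the Levi form. Thus Levi-nondegeneracy means that \eqref{jet} has non-zero Jacobian, that is, the family $\{Q_\zeta\}$ is transverse.

Finally, for any transverse family and small $z_1\ne z_2$, the map
$$c\mapsto\Bigl(\frac{h(z_2,c)-h(z_1,c)}{z_2-z_1},\ h(z_1,c)\Bigr)$$
is $C^1$-close to \eqref{jet}, and so it is injective on a fixed small ball. This is why two distinct points lie on at most one $\sss$-line.

\section{Homotheties of families with the Desargues property}

In this section $\sss$ is a transverse family at the origin $O$, and all admissible configurations with center $O$ are assumed to have the Desargues property.

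We begin with a rescaling which guarantees that the joins and intersections we need do exist. Replace $w$ by $w-h(z,0)$, and use the slope $a$ and the height $b$ of a curve at $z=0$ as its parameters. Then $\sss$ takes the form
$$w=b+az+z^2r(z,a,b),\qquad r(z,0,0)=0.$$
For $\eps\neq0$, substituting $(\eps z,\eps^2w,\eps a,\eps^2b)$ for $(z,w,a,b)$ gives the equivalent family
\begin{equation}\label{scaled}
\sss_\eps:\qquad w=b+az+z^2r(\eps z,\eps a,\eps^2b).
\end{equation}
Its domain contains any given bounded set of points and parameters once $\eps$ is small. Equation \eqref{scaled} is holomorphic in $\eps$ also at $\eps=0$, and $\sss_0$ is the family of all non-vertical straight lines. From now on, ``line'' means $\sss_\eps$-line. Note that $\{w=0\}$ is a line for every $\eps$. The implicit function theorem gives the following stability property.

\smallskip

\noindent $(*)$ {\em The join of two distinct points on a line of $\sss_0$, and the common point of two distinct lines of $\sss_0$ that meet in $\CC{2}$, persist for small $\eps$ and nearby data. They depend holomorphically on $\eps$ and on the data.}

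\smallskip

\noindent Indeed, the relevant Jacobians at $\eps=0$ are the difference of the $z$-coordinates and the difference of the slopes.

Let $\ell$ be the line with parameters $(a,b)=(-1,1)$. We call two other lines {\em parallel} if they meet $\ell$ at the same point, and we write $\pi(L,K)$ for the parallel to $L$ through a point $K\notin\ell$, that is, for the join of $K$ and $L\cap\ell$. Since $\ell$ is the only line through two of its points, our assumption implies:

\smallskip

\noindent (D) {\em if, in an admissible configuration with center $O$ and with $P,Q,R$ distinct, two pairs of corresponding sides are parallel, then so is the third pair.}

\smallskip

For $\eps=0$ we have $\ell=\{z+w=1\}$. The projective map $N(X)=X/(1-z-w)$, where $X=(z,w)$, sends $\ell$ to infinity and makes our parallels ordinary ones. In the chart $N$, the homothety with center $O$ and ratio $t$ corresponds to the map
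\begin{equation}\label{H}
H_t(X)=\frac{tX}{1-(1-t)(z+w)},\qquad N\circ H_t=tN.
\end{equation}

We now imitate $H_t$ for small $\eps$. Fix the points $A=(-1,0)$ and $B=(1,1)$. For small $t$ and for $X$ near $O$, put
\begin{equation}\label{constr}
A'=H_t(A),\qquad B'=OB\cap\pi(AB,A'),\qquad X'=\pi(AX,A')\cap\pi(BX,B').
\end{equation}
The point $A'$ lies on $OA=\{w=0\}$. The picture shows the construction with $\ell$ drawn at infinity.

\begin{center}
\begin{tikzpicture}[scale=0.85]
\coordinate (O) at (0,0);
\coordinate (A) at (6,0);
\coordinate (B) at (2.5,3.5);
\coordinate (X) at (5.5,2.5);
\coordinate (A1) at (2.4,0);
\coordinate (B1) at (1,1.4);
\coordinate (X1) at (2.2,1);
\draw (O)--(A);
\draw (O)--(B);
\draw[dashed] (O)--(X);
\draw[thick] (A)--(B)--(X)--cycle;
\draw[thick] (A1)--(B1)--(X1)--cycle;
\foreach \q in {O,A,B,X,A1,B1,X1} \fill (\q) circle (2pt);
\node[left] at (O) {$O$};
\node[below] at (A) {$A$};
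\node[above] at (B) {$B$};
\node[right] at (X) {$X$};
\node[below] at (A1) {$A'$};
\node[left] at (B1) {$B'$};
\node[above] at (X1) {$X'$};
\end{tikzpicture}
\end{center}

Let us check that $(*)$ applies to each step of \eqref{constr} at $\eps=t=0$, $X=O$. There $A'=B'=O$, and the lines $AB$, $AX$, $BX$ are $w=(1+z)/2$, $w=0$, $w=z$. They meet $\ell$ at the points
\begin{equation}\label{three}
(1/3,\,2/3),\qquad (1,0),\qquad (1/2,\,1/2),
\end{equation}
and their parallels through $O$ are $w=2z$, $w=0$, $w=z$. So $B'$ is the intersection of $w=z$ with $w=2z$, and $X'$ is the intersection of $w=0$ with $w=z$. Therefore
$$\varphi_t(X):=X'$$
is holomorphic in $(\eps,t,X)$ near $(0,0,O)$. Two properties can be read off from \eqref{constr}:

\smallskip

\noindent (a) $\varphi_0(X)=O$ for all $\eps$ and $X$, because $A'=O$ forces $B'=O$ and $X'=O$;

\smallskip

\noindent (b) $\varphi_t=H_t$ when $\eps=0$, because a homothety takes each line to a parallel one.

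\smallskip

The Desargues property enters only in the next lemma.

\begin{lemma}\label{parallel}
Let $L$ be the line with parameters $(a,b)$, and let $X,Y$ be its points over $z=z_1$ and $z=z_2$. If $(\eps,t,a,b,z_1,z_2)$ is small, then $Y'\in\pi(L,X')$.
\end{lemma}

\begin{proof}
By $(*)$, the assertion is the vanishing of a holomorphic function on a small polydisc centered at $0\in\CC{6}$. It is enough to prove it on a non-empty open subset. Choose a point of the polydisc at which $\eps=0$, $t\neq0$, $z_1z_2\neq0$, and no three of $O,A,B,X,Y$ are collinear. Near this point, put
$$X^*=OX\cap\pi(AX,A'),\qquad Y^*=OY\cap\pi(AY,A'),$$
and consider the three configurations with center $O$ given by the pairs of triangles
$$(ABX,\ A'B'X^*),\qquad (ABY,\ A'B'Y^*),\qquad (AXY,\ A'X^*Y^*).$$
At the chosen point, each pair consists of a triangle whose sides miss $O$ and of its image under $H_t$. None of the lines involved is vertical, and the corresponding sides meet at three distinct points of $\ell$, each close to one of the points \eqref{three}. By $(*)$, for all nearby values of the parameters the points $X^*,Y^*$ exist and the three configurations are admissible, with $P,Q,R$ distinct. Take such values with $\eps\ne0$.

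In each configuration, the two sides through $A$ are parallel to the corresponding sides through $A'$ by construction. So (D) gives
$$BX\parallel B'X^*,\qquad BY\parallel B'Y^*,\qquad XY\parallel X^*Y^*.$$
By the first relation, $X^*$ lies on $\pi(BX,B')$ as well as on $\pi(AX,A')$, so that $X^*=X'$. In the same way, the second gives $Y^*=Y'$. The third now says that $Y'\in\pi(L,X')$.
\end{proof}

We can now state and prove the main result of this section.

\begin{proposition}\label{straight}
If all admissible configurations with center $O$ for a transverse family $\sss$ have the Desargues property, then there are holomorphic coordinates near $O$ in which the $\sss$-lines $L_c$, for all small $c$, are straight.
\end{proposition}

\begin{proof}
Write $\varphi_t=(f_t,g_t)$ and set
$$\Phi=(\Phi_1,\Phi_2)=\frac{\partial\varphi_t}{\partial t}\Big|_{t=0}.$$
For $\eps=0$, property (b) and \eqref{H} give $\Phi=N$, whose differential at $O$ is the identity. We may therefore fix a small $\eps\neq0$ for which $\Phi$ is biholomorphic near $O$.

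Let $L$ be a line with small parameters $(a,b)$. By Lemma \ref{parallel} with $z_1=0$, the map $\varphi_t$ sends the part of $L$ near $O$ into the line $\pi\bigl(L,\varphi_t(0,b)\bigr)$. The parameters $\alpha(t),\beta(t)$ of the latter are holomorphic near $t=0$, by $(*)$. Thus on $L$ we have
$$g_t=\beta(t)+\alpha(t)f_t+f_t^2\,r\bigl(\eps f_t,\eps\alpha(t),\eps^2\beta(t)\bigr).$$
Differentiate at $t=0$. Since $f_0\equiv0$ by (a), we get
$$\Phi_2=\beta'(0)+\alpha(0)\,\Phi_1\qquad\text{on }L.$$
So $\Phi$ straightens $\sss_\eps$, and $\sss_\eps$ is $\sss$ written in other coordinates.
\end{proof}

\section{Proof of the main theorem}

It remains to pass from straight Segre-Webster varieties to the sphere. This step is well known, and we include a proof for completeness. It rests on the local form of the fundamental theorem of projective geometry.

\begin{lemma}\label{proj}
Let $G:(\CC{2},0)\to(\CC{2},0)$ be a biholomorphic germ which maps every straight line close to a given line through $0$ into a straight line. Then $G(X)=\Lambda X/(1+\lambda(X))$ for a linear map $\Lambda$ and a linear form $\lambda$.
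\end{lemma}

\begin{proof}
The function $\det\bigl(G'(X)v,\,G''(X)(v,v)\bigr)$ vanishes on an open set of pairs $(X,v)$, hence identically. So, in a small ball around $0$, the map $G$ takes all straight lines into straight lines. After composing with a linear map we may assume that $G'(0)=\mathrm{Id}$. Then $G$ preserves each line through $0$. This means that $wG_1=zG_2$, whence $G(X)=X/\rho(X)$ with $\rho$ holomorphic and $\rho(0)=1$.

A line $L$ missing $0$ is then mapped into a line missing $0$, say $\{\mu=1\}$ with $\mu$ a linear form. Hence $\rho=\mu$ on $L$. It follows that $\rho''(X)(v,v)=0$ whenever $X$ and $v$ are linearly independent. By continuity $\rho''\equiv0$, so $\rho$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in the Introduction that (i) implies (ii), and (ii) trivially implies (iii). Assume (iii). By Proposition \ref{straight} and an affine change of coordinates, we may suppose that $p=0$, that $Q_0=\{w=0\}$, and that for small $\zeta$
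$$Q_\zeta=\{w=a(\bar\zeta)z+b(\bar\zeta)\}.$$
By Levi-nondegeneracy, $G=(a,b)$ is a biholomorphic germ fixing $0$. In particular, as $Z=(z,w)$ runs through a neighborhood of $0$, the complex conjugate $\overline{Q_Z}$ of $Q_Z$ runs through all straight lines close to $\overline{Q_0}$.

If $\bar\zeta\in\overline{Q_Z}$, then $Z\in Q_\zeta$ by \eqref{sym}. In other words, $G$ maps $\overline{Q_Z}$ into the straight line $\{(a,b):\ az+b=w\}$. Lemma \ref{proj} gives $G=(\Lambda_1,\Lambda_2)/(1+\lambda)$ with linear forms $\Lambda_1,\Lambda_2,\lambda$. Hence the equation $Z\in Q_Z$ of $M$ reads
$$w\bigl(1+\lambda(\bar Z)\bigr)-z\Lambda_1(\bar Z)-\Lambda_2(\bar Z)=0.$$
The left-hand side is a sesquilinear form in $(1,z,w)$, and its $w$-derivative at $0$ equals $1$. Its real and imaginary parts are Hermitian forms in $(1,z,w)$ that vanish on $M$. One of them, call it $E$, has non-zero differential at $Z=0$, so that $M=\{E=0\}$ near $0$.

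The matrix of $E$ is the bordered complex Hessian of this defining function at $0$. Its determinant is non-zero because $M$ is Levi-nondegenerate. Since $E$ also has a non-zero null vector, its signature is $(2,1)$ or $(1,2)$. A projective transformation therefore takes $\{E=0\}$ to $S^3$, and (i) follows.
\end{proof}

\end{document}
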